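\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\renewcommand{\P}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\One}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vac}{\mathrm{vac}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{From random Cantor sets\\
 to the arithmetic of product systems:\\
 universality of Arveson's semigroup $\Sigma$}
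\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Isomorphism classes of product systems form a commutative semigroup
$\Sigma$ with an involution. Using random Cantor sets with hidden
labels, we embed into $\Sigma$ every countable commutative semigroup
with involution. A countable conical refinement monoid can be embedded
so that the image contains all tensor factors of its elements.
\end{abstract}

\section*{Introduction}

Arveson reduced the classification of $E_0$-semigroups up to cocycle
conjugacy to the study of one algebraic object, the set $\Sigma$ of
isomorphism classes of product systems. It is a commutative monoid
under the tensor product, with an involution $E\mapsto E^\op$ (time
reversal) and an additive index. He asked for its structure; see
\cite[p.~12]{Ar96}, \cite[Chap.~3]{Ar03}. Tsirelson \cite{Ts00}
settled the first three questions about it: there are nontrivial
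elements of index $0$, there are continuum many elements, and the
involution is not the identity. Many more elements are known now
\cite{Ts03,Li,IS,Fl}, including indecomposable ones \cite{Li,JMP}. Our
subject is the \emph{relations} that can hold between elements.

One restriction is evident: $\Sigma$ is \emph{conical}, that is, a
tensor product is trivial only if both factors are. We prove that
there is no other. Every countable conical commutative monoid with
involution embeds into $\Sigma$, and the index may be prescribed
(Theorem~\ref{main}). If the monoid has the refinement property, the
systems obtained have no tensor factors except those dictated by the
monoid (Theorem~\ref{exact}). They remain distinct after tensoring
with any countably many systems given in advance, also of type III
(Theorem~\ref{cancel}). For example, a product system can be
isomorphic to its tensor cube but not to its square. Cancellation,
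uniqueness of square roots and the Schr\"oder--Bernstein property for
tensor factors fail in type III and in every type II$_n$.

The model for these statements is Ketonen's theorem \cite{Ke} on
direct products of countable Boolean algebras, and the algebra we need
is due to Grillet \cite{Gr}, Dobbertin \cite{Do} and Wehrung
\cite{We}. The passage from random sets to product systems, which
builds on ideas of Vershik and Warren, is taken from \cite{Ts00}.
Hilbert space fibres over a random set were studied by Liebscher
\cite[Sect.~6]{Li}. The new ingredient is a random set whose fibres
encode a group action, in such a way that isomorphisms of product
systems come from equidecompositions (Theorem~\ref{rigid}).

\section{The construction}

Let $X$ be a nonempty, second countable, locally compact, totally
disconnected Hausdorff space, and $\A$ the countable ring of its
compact open subsets. Let a countable group $\Gamma$ act on $X$ by
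homeomorphisms (not necessarily faithfully), and let
$\sgn:\Gamma\to\{\pm1\}$ be a homomorphism with kernel $\Gamma_+$. We
attach a product system $E^A$ to every $A\in\A$.\footnote{The system
of one-dimensional spaces is admitted, and is called trivial.}

Choose finite sets $1\in\Delta_1\subset\Delta_2\subset\dots$ with
union $\Gamma$. Then choose nonempty finite families $\P_1,\P_2,\dots$,
each consisting of disjoint nonempty sets of $\A$ (the \emph{cells} of
level $1,2,\dots$), such that

(i) if $P\in\P_n$ and $\de\in\Delta_n$, then $\de^{-1}P$ is a union of
cells of level $n+1$;

(ii) for every $A\in\A$ and all large $n$, the set $\de^{-1}A$ is a
union of cells of level $n$ whenever $\de$ is a product of $n$
elements of $\Delta_n$.

\noindent
This is done by induction, since only finitely many sets have to be
accommodated at each level. Next we put $\rho_1=1$ and choose, in the
order $R_1,\rho_2,R_2,\rho_3,\dots$, integers $R_n$ and positive
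numbers $\rho_n$ with
\begin{equation}\label{par}
R_n>|\P_n|+|\Delta_n|\,|\P_{n+1}| \, ,\qquad
\rho_{n+1}\le\frac{r_n}{100K_n^2} \, ;
\end{equation}
here $r_n=\rho_n/R_n$ and $K_n=(2R_1)\cdots(2R_n)$. When its turn
comes, $R_n$ may be taken arbitrarily large, and $\rho_{n+1}$
arbitrarily small. This freedom will be used in Sect.~5.

Number the cells of level $n$ by $1,\dots,|\P_n|$. For $P\in\P_n$ let
$D_P$ be the set $\{-R_n,\dots,R_n\}$ with the number of $P$ deleted.
Fix a map $k\mapsto(\de_{P,k},P_k)$ of $D_P$ \emph{onto} the set of
all pairs $(\de,P')\in\Delta_n\times\P_{n+1}$ such that
$\de P'\subset P$.

A \emph{vertex} of level $n$ is a pair $v=(P,\ga)\in\P_n\times\Gamma$.
Writing $s=\sgn\ga$, we define its support, its set of digits and its
children (of level $n+1$) by
\[
\supp v=\ga P \, ,\qquad D(v)=sD_P \, ,\qquad
vk=(P_{sk},\ga\de_{P,sk})\quad\text{for }k\in D(v) \, .
\]
Note that $\supp vk\subset\supp v$. The group acts freely on vertices
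by $gv=(P,g\ga)$, and
\begin{equation}\label{equi}
D(gv)=(\sgn g)D(v) \, ,\qquad g(vk)=(gv)\bigl((\sgn g)k\bigr) \, .
\end{equation}
The missing digit reveals $P$ and $\sgn\ga$. Hence two vertices of the
same level have the same digits if and only if they differ by an
element of $\Gamma_+$.

A \emph{path} from a vertex $v$ of level $n$ is a sequence
$p=(k_n,k_{n+1},\dots)$ such that $k_m\in D(v_m)$, where $v_n=v$ and
$v_{m+1}=v_mk_m$. These paths form a Cantor set $\partial v$. An
initial \emph{word} $(k_n,\dots,k_{m-1})$ determines a \emph{cylinder}
of level $m$ in $\partial v$, which we identify with $\partial v_m$.
There are at most $K_m$ cylinders of level $m+1$. Different words may
lead to the same descendant $v_m$.

\begin{lemma}\label{paths}
(a) Along every path $p$ the supports decrease to a single point
$x(p)$. The map $x:\partial v\to\supp v$ is continuous and onto.

(b) Two vertices with intersecting supports have a common descendant.
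\end{lemma}

\begin{proof}
(a) Let $v=(P,\ga)$ and $A\in\A$. By (ii), applied to $\ga^{-1}A$, the
support of every sufficiently deep descendant of $v$ is contained in
$A$ or disjoint from $A$. This gives the point $x(p)$ and continuity.
By (i), a given point of $\supp v$ can be kept in the support forever,
using steps with $\de=1$.

(b) Follow a common point $x$ by such steps from both vertices. We
reach vertices $(P,\ga)$ and $(P',\ga')$ of a level $m$ so large that
$\de=\ga^{-1}\ga'\in\Delta_m$. The cell $P''\in\P_{m+1}$ containing
$\ga'^{-1}x$ lies in $P'$ and in $\de^{-1}P$, by (i). Thus
$(P'',\ga')$ is a child of both.
\end{proof}

Let $v$ be of level $n$. Call $f:\partial v\to\R$ \emph{regular} if
\begin{equation}\label{reg}
|f(p)-f(q)-r_m(k_m-l_m)|\le r_m/20
\end{equation}
whenever $m\ge n$ and the paths $p=(k_i)$, $q=(l_i)$ agree for $i<m$.
Such a function is continuous and injective. Its image, called a
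\emph{block}, has diameter at most $3\rho_n$.

A \emph{presentation} of level $n$ is a finite (possibly empty) set of
pairs $(v,f)$, with $v$ of level $n$ and $f$ regular on $\partial v$,
whose blocks are more than $3\rho_n$ apart. Denote the union of the
blocks by $Z$. Restricting the functions to the cylinders of level
$n+1$ we get a presentation of level $n+1$, the \emph{subdivision},
since $0.95\,r_n>3\rho_{n+1}$.

\begin{lemma}\label{decode}
If two presentations of the same level have the same set $Z$, then one
is obtained from the other by replacing each pair $(v_i,f_i)$ with
$(g_iv_i,f_i)$, where $g_i\in\Gamma_+$.
\end{lemma}

\begin{proof}
The blocks are the classes of the relation $|z-z'|\le3\rho_n$ on $Z$.
Let $z_0$ be the least point of a block; its first digit is $-R_n$. By
\eqref{reg}, the first digit of any point $z$ of the block is the
integer nearest to $(z-z_0)/r_n-R_n$. The same applies to all
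subdivisions. Thus $Z$ determines the functions $f_i$ and the sets
$D(v_i)$.
\end{proof}

In particular, by \eqref{equi}, subdivision is injective. Identifying
each presentation with its subdivision, we get an increasing union of
standard Borel spaces. This union $\Om$ is standard Borel, and its
elements are called \emph{configurations}. A configuration $\om$ has a
compact set $Z(\om)$ without isolated points, and a continuous
\emph{mark} $x_\om:Z(\om)\to X$ given by $x_\om(f(p))=x(p)$.

Passing to a deep enough level, we can restrict $\om$ to a relatively
clopen subset of $Z(\om)$, and form the union of two configurations
with disjoint sets. Given a locally constant function
$g:Z(\om)\to\Gamma_+$, we can also multiply each vertex by the value
of $g$ on its block. The result $g\cdot\om$ has the same set, and the
mark $z\mapsto g(z)x_\om(z)$. By Lemma~\ref{decode}, every
configuration with the set $Z(\om)$ equals $g\cdot\om$ for exactly one
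$g$. So the Borel map $\om\mapsto Z(\om)$ is
countable-to-one.\footnote{By the Lusin--Novikov theorem, such maps
send Borel sets to Borel sets, and their fibres can be enumerated in a
Borel way. We use this freely.}

Now we introduce randomness. For $v$ of level $n$ let $\pi_v$ be the
law of the random function
\begin{equation}\label{walk}
f(k_n,k_{n+1},\dots)=\zeta+\sum_{m\ge n}r_m
\Bigl(k_m+\frac{\xi_{k_n\dots k_m}}{2^mK_m}\Bigr)
\end{equation}
on $\partial v$, where $\zeta$ and all the $\xi$'s are independent
standard normal variables. The variables $\zeta$ and $\xi_k$,
$k\in D(v)$, give the cylinders of level $n+1$ offsets that have a
strictly positive joint density. By induction,
\begin{equation}\label{indep}
\parbox{11cm}{the restrictions of $f$ to the cylinders of any given
level have a joint law equivalent to the product of the measures
$\pi_{v'}$ of the corresponding descendants $v'$.}
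\end{equation}

\begin{lemma}\label{random}
Let $\mathbf v=(v^1,\dots,v^j)$ be a finite sequence of vertices, and
let $f^i$ be independent with laws $\pi_{v^i}$. Almost surely, their
restrictions to the cylinders of a large level form a presentation.
The set of the resulting configuration $\om_{\mathbf v}$ almost surely
avoids any given point.
\end{lemma}

\begin{proof}
The sum of $|\xi_{k_n\dots k_m}|/(2^mK_m)$ over all words has finite
mean. So these terms are less than $1/100$ from some level on. From
that level on, the left-hand side of \eqref{reg} is at most
$0.02\,r_m+2.02\sum_{i>m}\rho_i\le r_m/20$, and the restrictions are
regular.

For large $m$ the range of a function \eqref{walk} is therefore
covered by $K_m$ intervals of length $3\rho_{m+1}$. Since
$K_m^2\rho_{m+1}\to0$, the range is Lebesgue null, and so is the
algebraic difference of two such ranges. As $\zeta$ has a density, the
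range almost surely avoids a given point, and two independent ranges
are almost surely disjoint. By \eqref{indep}, disjoint cylinders
almost surely have disjoint images. Take a level at which all
restrictions are regular. Its finitely many blocks are at positive
distances, and further subdivision gives the required separation.
\end{proof}

Let $\Pi$ be a mixture, with positive weights, of the laws of all the
$\om_{\mathbf v}$, the empty sequence included.

\begin{lemma}\label{null}
(a) For $\Pi\otimes\Pi$-almost all pairs $(\om',\om'')$ the two sets
are disjoint. A Borel set $N$ of such pairs is null if and only if
$\{\om'\cup\om'':(\om',\om'')\in N\}$ is $\Pi$-null.

(b) If a Borel set $N\subset\Om$ is null, then so is
$\{\om:Z(\om)\in Z(N)\}$.
\end{lemma}

\begin{proof}
(a) Disjointness was shown above. Every splitting
$\om_{\mathbf v}=\om'\cup\om''$ comes from dividing the cylinders of
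some level into two groups. There are countably many such divisions.
For each of them, by \eqref{indep}, the law of $(\om',\om'')$ is
equivalent to that of an independent pair
$(\om_{\mathbf v'},\om_{\mathbf v''})$. This proves ``only if''.
Conversely, the union of such an independent pair has the law of
$\om_{\mathbf v}$ for the concatenated sequence $\mathbf v$.

(b) Every $g\cdot\om_{\mathbf v}$ comes from assigning elements of
$\Gamma_+$ to the cylinders of some level. There are countably many
assignments. Each gives a law absolutely continuous with respect to
$\Pi$, by \eqref{indep} and the equality $\pi_{gv}=\pi_v$ for
$g\in\Gamma_+$.
\end{proof}

For $A\in\A$ let $\Om^A$ consist of the configurations with all marks
in $A$. By Lemma~\ref{paths}(a), $\om_{\mathbf v}\in\Om^A$ exactly
when all vertices of $\mathbf v$ have supports in $A$. For an open
interval $I$, bounded or not, put
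\[
H^A_I=L_2\bigl(\{\om\in\Om^A:Z(\om)\subset I\}\bigr)\subset H^A_\R \, .
\]
Here $L_2$ is the Hilbert space of the measure type of $\Pi$, as in
\cite[Sect.~1]{Ts00}. Isomorphisms of measure types induce unitary
operators between such spaces, compatibly with compositions and
products. By Lemmas \ref{random} and \ref{null}(a), the union of
configurations gives associative identifications
\begin{gather}
H^A_{(r,s)}\otimes H^A_{(s,t)}=H^A_{(r,t)} \, ,\notag\\
H^A_I\otimes H^B_I=H^{A\cup B}_I\quad\text{if }A\cap B=\emptyset \, ,
\label{sum}
\end{gather}
which are compatible with each other. The shifts $f\mapsto f+c$
preserve the measure type. They give a measurable, hence strongly
continuous, unitary group on $H^A_\R$. We thus have a homogeneous
continuous product of Hilbert spaces, and by \cite[Th.~1.5]{Ts03} the
spaces
\[
E^A_t=H^A_{(0,t)}
\]
form a product system $E^A$. Its Borel structure is the one inherited
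from $(0,\infty)\times H^A_\R$, so maps built from fixed unitary
operators and shifts are measurable. For $C\subset A$, the system
$E^C$ is a subsystem of $E^A$.

\begin{lemma}\label{easy}
(a) $E^{A\cup B}\cong E^A\otimes E^B$ for disjoint $A,B$.

(b) $E^{gA}\cong E^A$ if $\sgn g=1$, and $E^{gA}\cong(E^A)^\op$ if
$\sgn g=-1$.
\end{lemma}

\begin{proof}
Item (a) is \eqref{sum}. For (b) put $s=\sgn g$ and replace each pair
$(v,f)$ with $(gv,\,p\mapsto sf(sp))$. By \eqref{equi} this is well
defined and sends $\pi_v$ to $\pi_{gv}$. It maps $\Om^A$ onto
$\Om^{gA}$, respects unions, and turns $Z$ into $sZ$. If $s=-1$,
follow it on $E^A_t$ by the shift by $t$; the order of tensor factors
is then reversed.
\end{proof}

\section{Units}

The atom of $\Pi$ at the empty configuration gives a unit $(\vac_t)$
of $E^A$, with $\|\vac_t\|=1$. The argument of \cite[Th.~2.1]{Ts00}
shows that it is essentially the only one.

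\begin{lemma}\label{units}
Every unit of $E^A$ is of the form $e^{\kappa t}\vac_t$. The system
$E^A$ is trivial for $A=\emptyset$, and of type II$_0$ otherwise.
\end{lemma}

\begin{proof}
Let $u$ be a unit. By \cite[Th.~4.1]{Ar89} we may assume that
$\|u_t\|=1$, and then $|\langle u_t,\vac_t\rangle|^2=e^{-ct}$ with a
finite $c$. Under the probability measure $|u_t|^2$, each of $2^n$
equal subintervals of $(0,t)$ meets $Z$ with probability at most
$2^{-n}ct$. Hence $Z$ is almost surely finite. Having no isolated
points, it is empty.

If $A\ne\emptyset$, take $v$ with $\supp v\subset A$. With positive
probability the set of $\om_v$ meets $(0,t)$, and the restriction to
$(0,t)$ has an absolutely continuous law by Lemma~\ref{null}(a). So
$\dim E^A_t>1$.
\end{proof}

\section{Isomorphisms}

Let $\nu$ be the law of $Z$ under $\Pi$, and $\Om^A_Z$ the countable
(possibly empty) set of all $\om\in\Om^A$ with $Z(\om)=Z$. By
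Lemma~\ref{null}(b), $\Pi$ is equivalent to the $\nu$-integral of the
counting measures on the fibres. Therefore
\begin{equation}\label{direct}
H^A_\R=\int^\oplus\ell_2(\Om^A_Z)\,\nu(dZ) \, .
\end{equation}
Almost every $Z$ contains no rational points. Cutting it at finitely
many rational points gives a \emph{rational partition}
$Z=Z_1\cup\dots\cup Z_j$, and then
$\ell_2(\Om^A_Z)=\bigotimes_i\ell_2(\Om^A_{Z_i})$. These tensor
decompositions remember the basis $(e_\om)$.

\begin{lemma}\label{basis}
If a unit vector $\psi\in\ell_2(\Om^A_Z)$ is a product vector for every
rational partition, then it is a multiple of some $e_\om$.
\end{lemma}

\begin{proof}
Let $\om\ne\om'$. Then $\om'=g\cdot\om$, where $g\ne1$ on a nonempty
open, hence infinite, subset of $Z$. For any $n$ choose a rational
partition such that $\om$ and $\om'$ differ on at least $n$ parts.
Under the probability $|\psi|^2$ the restrictions to the parts are
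independent. On each of these $n$ parts, the probabilities of agreeing
with $\om$ and with $\om'$ have sum at most $1$, hence product at most
$1/4$. So $|\psi(\om)|^2|\psi(\om')|^2\le4^{-n}$ for all $n$.
\end{proof}

\begin{theorem}\label{rigid}
Let $\theta:E^A\to E^B$ be an isomorphism. There is a locally constant
function $g:A\to\Gamma_+$ such that $h(x)=g(x)x$ is a homeomorphism of
$A$ onto $B$, and $\theta(E^C)=E^{h(C)}$ for every compact open
$C\subset A$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\theta$ permutes configurations.} By
Lemma~\ref{units} we may assume that $\theta_t\vac_t=\vac_t$. The
shifted copies of the $\theta_t$ are then consistent under the
inclusions $H^A_I\subset H^A_J$. They define a unitary operator
$\Theta:H^A_\R\to H^B_\R$ that commutes with shifts and factorizes
over every finite partition of $\R$ into intervals.

In particular, $\Theta$ intertwines the projections onto the events
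$\{Z\cap I=\emptyset\}$. These events generate the $\sigma$-field of
$Z$. So $\Theta$ is decomposable in \eqref{direct}, with unitary fibres
$\Theta_Z:\ell_2(\Om^A_Z)\to\ell_2(\Om^B_Z)$. For almost every $Z$ and
all its rational partitions we have $\Theta_Z=\bigotimes_i\Theta_{Z_i}$,
because the Radon--Nikodym factors in the tensor identifications
depend only on $Z$ and are the same for $A$ and $B$.

By Lemma~\ref{basis}, $\Theta_Ze_\om$ is a multiple of a basis vector
$e_{\Phi(\om)}$. The map $\Phi:\Om^A\to\Om^B$ is a Borel isomorphism
modulo null sets. It preserves $Z$, and it commutes almost everywhere
with each shift and with restriction to each rational interval. Write
\[
\Phi(\om)=g_\om\cdot\om \, ,\qquad
g_\om:Z(\om)\to\Gamma_+\text{ locally constant} \, .
\]
For almost every $\om$ and all clopen $Y\subset Z(\om)$,
\begin{equation}\label{local}
g_{\om|Y}=g_\om|Y \, .
\end{equation}
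Indeed, by Lemma~\ref{null}(a) almost no $\om$ has a restriction in a
given null set. So we may use the commutation with rational intervals
for both $\om$ and $\om|Y$. It remains to note that every point of $Y$
lies in a rational interval $I$ with $Y\cap I=Z(\om)\cap I$.

\emph{Step 2: the permutation is not random.} Fix $v$ with
$\supp v\subset A$, and let $\om_v$ be produced by the function $f$ of
\eqref{walk}. For $p\in\partial v$ consider the random element
\[
G_{v,p}(f)=g_{\om_v}(f(p))\in\Gamma_+ \, .
\]
For each $c$ we have $G_{v,p}(f+c)=G_{v,p}(f)$ almost surely. By
Fubini's theorem $G_{v,p}$ is almost surely a function of the $\xi$'s
alone.

Let $v_m$ be the vertex of level $m$ on $p$, let $p_m\in\partial v_m$
be the rest of the path, and $f_m$ the restriction of $f$ to this
cylinder. By \eqref{local}, $G_{v,p}(f)=G_{v_m,p_m}(f_m)$ almost
surely. The function $f_m$ is again of the form \eqref{walk}, with an
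independent normal offset in place of $\zeta$. Applying the previous
paragraph to $v_m$, we see that $G_{v,p}$ is almost surely a function
of the variables $\xi_{k_n\dots k_i}$ with $i\ge m$. This holds for
all $m$. By Kolmogorov's zero-one law $G_{v,p}$ is almost surely a
constant $g(v,p)$, and
\begin{equation}\label{tail}
g(v,p)=g(v_m,p_m) \, .
\end{equation}
The random function $g_{\om_v}\circ f$ is locally constant, and so is
determined by its values on a countable dense set of paths. Hence it
almost surely equals a fixed locally constant function, which must be
$g(v,\cdot)$.

\emph{Step 3: it depends only on the mark.} Let $p\in\partial v$ and
$p'\in\partial v'$ satisfy $x(p)=x(p')$, both supports lying in $A$.
By \eqref{tail} and local constancy, for large $m$ the function
$g(v_m,\cdot)$ is the constant $g(v,p)$, and $g(v'_m,\cdot)$ is the
constant $g(v',p')$. By Lemma~\ref{paths}(b), $v_m$ and $v'_m$ have a
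common descendant, so \eqref{tail} shows that the two constants are
equal. Thus $g(v,p)=g(x(p))$ for a function $g$ on $A$. By
Lemma~\ref{paths}(a), it is constant on the neighbourhood $\supp v_m$
of $x(p)$.

Put $h(x)=g(x)x$. Applying \eqref{local} to the pieces of
$\om_{\mathbf v}$ we get
\[
x_{\Phi(\om)}=h\circ x_\om\qquad\text{for almost all }\om\in\Om^A \, .
\]
The marks of $\om_v$ fill $\supp v$, and these supports cover $A$.
Hence $h(A)\subset B$, and the map obtained in the same way from
$\theta^{-1}$ is inverse to $h$. Finally, $\Phi$ sends $\Om^C$ onto
$\Om^{h(C)}$ modulo null sets, which gives $\theta(E^C)=E^{h(C)}$.
\end{proof}

\section{Using refinement monoids}

Abstract monoids will be commutative and written additively. An
involution is an automorphism $a\mapsto a^*$ with $a^{**}=a$, possibly
the identity. A monoid is \emph{conical} if $a+b=0$ implies $a=b=0$.
It is a \emph{refinement monoid} if every equality $a_1+a_2=b_1+b_2$
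comes from a matrix $(c_{ij})$ with row sums $a_i$ and column sums
$b_j$. By induction the same then holds for longer sums.

Apart from the involution, the next lemma is known \cite{Do},
\cite[Chap.~4]{We}. We include the argument.

\begin{lemma}\label{action}
Let $M\ne\{0\}$ be a countable conical refinement monoid with
involution. There exist $X,\Gamma,\sgn$ as in Sect.~1 and a finitely
additive map $\mu:\A\to M$, vanishing exactly at $\emptyset$, such that

(a) for all $a\in M$ and $A\in\A$ there is $B\in\A$ disjoint from $A$
with $\mu(B)=a$;

(b) $\mu(A)=\mu(B)$ if and only if $B=gA$ for some $g\in\Gamma_+$;

(c) $\Gamma\ne\Gamma_+$, and $\mu(gA)=\mu(A)^*$ for $g\notin\Gamma_+$.
\end{lemma}

\begin{proof}
Call a finitely additive $M$-valued function $\mu$ on compact open
sets a V-measure if it vanishes exactly at $\emptyset$, and every
decomposition $\mu(A)=a+b$ is realized by a partition of $A$ into two
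compact open sets.

For $e\ne0$ there is a compact metrizable totally disconnected space
$X_e$ with a V-measure of total value $e$. To build it, start with one
piece of weight $e$ and refine step by step. A task consists of a
union $A$ of pieces already present and a decomposition $\mu(A)=a+b$.
To perform it, use refinement to write the weights of the current
pieces of $A$ as $a_i+b_i$ with $\sum a_i=a$ and $\sum b_i=b$. Split
these pieces accordingly, dropping parts of weight $0$. Each step
creates countably many tasks, so we can arrange that all tasks are
performed. Let $X_e$ be the inverse limit. Nonempty clopen sets have
nonzero weight because $M$ is conical.

Two such compact spaces with V-measures of equal total value are
isomorphic, by Vaught's back-and-forth argument. Indeed, suppose that
finite partitions of the two spaces are matched, with equal values on
matched pieces. If a clopen set splits the pieces on one side, their
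partners can be split with the same values, empty parts corresponding
to empty parts. Alternating sides, we exhaust both algebras of clopen
sets.

Let $X$ be the disjoint union of countably infinitely many copies of
each $X_e$. By refinement, the resulting $\mu$ is a V-measure, and (a)
is clear. For all disjoint $A,B$ with $\mu(A)=\mu(B)$ choose a
$\mu$-preserving homeomorphism $\tau_{A,B}$ that exchanges $A$ and $B$
and fixes the other points. Since $(X_e,\mu^*)$ is isomorphic to
$(X_{e^*},\mu)$, there is also a homeomorphism $\sigma$ of $X$ with
$\mu(\sigma A)=\mu(A)^*$ for all $A$. Let $\Gamma$ be the free group
on these symbols, with $\sgn\tau_{A,B}=1$ and $\sgn\sigma=-1$. Then
(c) and the ``if'' part of (b) hold. For the ``only if'' part, pass
through a third set of the same value, disjoint from $A\cup B$.
\end{proof}

\begin{theorem}\label{exact}
Let $M$ be a countable conical refinement monoid with involution.
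There are product systems $E_a$, $a\in M$, trivial for $a=0$ and of
type II$_0$ otherwise, such that

(a) $E_a\otimes E_b\cong E_{a+b}$ and $E_a^\op\cong E_{a^*}$;

(b) $E_a\cong E_b$ only if $a=b$;

(c) if $F,G$ are arbitrary product systems and $F\otimes G\cong E_a$,
then $F\cong E_b$ and $G\cong E_c$ for some $b,c\in M$ with $b+c=a$.
\end{theorem}

\begin{proof}
We may assume $M\ne\{0\}$. Apply Sect.~1 to the action of
Lemma~\ref{action}, and put $E_a=E^A$ where $\mu(A)=a$. By
Lemma~\ref{easy} the isomorphism class does not depend on the choice
of $A$, and (a) holds. The type is given by Lemma~\ref{units}.

If $E^A\cong E^B$, Theorem~\ref{rigid} gives finite clopen partitions
$A=\bigcup A_i$ and $B=\bigcup g_iA_i$ with $g_i\in\Gamma_+$. So
$\mu(A)=\mu(B)$, which proves (b).

For (c) we turn the factorization into an
automorphism.\footnote{Flips are used in the same way for tensor
decompositions of von Neumann algebras; see \cite{IM}.} Identify $E^A$
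with $F\otimes G$. By Arveson's theorem \cite{Ar89a}, every unit of a
tensor product is a tensor product of units, so $\vac=u\otimes w$.
Take $A'=\ga A$ disjoint from $A$, with $\ga\in\Gamma_+$. Then
$E^{A\cup A'}=F\otimes G\otimes F\otimes G$, and it has the subsystems
\[
E^A=F\otimes G\otimes u\otimes w \, ,\qquad
E^{A'}=u\otimes w\otimes F\otimes G \, .
\]
Apply Theorem~\ref{rigid} to the automorphism that exchanges the two
copies of $F$. We get a homeomorphism $h$ of $A\cup A'$ such that
\[
E^{h(A)}=u\otimes G\otimes F\otimes w \, ,\qquad
E^{h(A')}=F\otimes w\otimes u\otimes G \, .
\]
Since $E^C_t\cap E^{C'}_t=E^{C\cap C'}_t$ for all $C,C'$,
\[
E^{A\cap h(A')}=F\otimes w\otimes u\otimes w\cong F \, ,\qquad
E^{A\cap h(A)}=u\otimes G\otimes u\otimes w\cong G \, .
\]
The sets $A\cap h(A')$ and $A\cap h(A)$ form a partition of $A$.
\end{proof}

\section{Cancelling an arbitrary product system}

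So far the random set was recovered from the unit. In $E_a\otimes T$
there may be many units or none. We shall recover the set by making it
thick, compared with $T$, on some scales and thin on others. The test
is a variant of the infinitesimal sequences of elementary sets of
\cite[Sect.~2]{Ts03}.

Let $T$ be a product system and $U\subset(0,1)$ a finite union of
intervals. Then $T_1=T_U\otimes T_{(0,1)\setminus U}$. Denote by $S_U$
the unitary operator on $T_1\otimes T_1$ that exchanges the two copies
of $T_U$. Isomorphisms intertwine these operators. For a tensor
product of two systems, $S_U$ is the tensor product of their operators
$S_U$.

\begin{lemma}\label{small}
Let $\T$ be a countable set of product systems. There are numbers
$0<\eps(N)\le1/N$ with the following property. Call $U$
\emph{$N$-small} if it is a union of at most $N$ intervals of total
length at most $\eps(N)$. Then for all $T\in\T$ and
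$\psi\in T_1\otimes T_1$,
\[
\sup\{\|S_U\psi-\psi\|:U\text{ is $N$-small}\}\to0
\quad\text{as }N\to\infty \, .
\]
\end{lemma}

\begin{proof}
Every product system comes from an $E_0$-semigroup, and its
automorphisms come from strongly continuous local unitary cocycles
\cite[Chaps.~2--4]{Ar03}. For the flip automorphism of $T\otimes T$
this says that $t\mapsto S_{(0,t)}$ is strongly continuous on $[0,1]$.
Hence
\[
\|S_{(s,t)}\psi-\psi\|=\|S_{(0,t)}\psi-S_{(0,s)}\psi\|\to0
\]
uniformly as $t-s\to0$. Enumerate the pairs $(T,\psi)$, with $\psi$
running over a countable dense set. Choose $\eps(N)$ so that this norm
is at most $N^{-2}$ for the first $N$ pairs whenever $t-s\le\eps(N)$.
Summing over the components of an $N$-small set gives the bound $1/N$
for these pairs, and the claim follows by density.
\end{proof}

\begin{theorem}\label{cancel}
Given a countable set $\T$ of product systems, the systems of
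Theorem~\ref{exact} can be chosen so that for all $T,T'\in\T$
\[
E_a\otimes T\cong E_b\otimes T'\qquad\text{only if}\qquad
a=b\text{ and }T\cong T' \, .
\]
\end{theorem}

\begin{proof}
Put $N_n=\lceil n/\rho_n\rceil$. In addition to \eqref{par}, take
$R_n$ so large, and then $\rho_{n+1}$ so small, that
\begin{equation}\label{thick}
2N_nr_n\le\eps(N_n) \, ,\qquad 4nK_n\rho_{n+1}\le\eps(nK_n) \, .
\end{equation}
Let $\theta:E^A\otimes T\to E^B\otimes T'$ be an isomorphism.

\emph{Step 1: thick scales.} Throw $N_n$ independent uniform points
into $(0,1)$, and let $U_n$ be their $r_n$-neighbourhood in $(0,1)$.
This random set is always $N_n$-small.

Let $Z\subset(0,1)$ be the set of a nonempty configuration. For large
$n$ it contains a block of level $n$, hence $2R_n$ points at mutual
distances at least $0.95\,r_n$. Its $r_n$-neighbourhood then lies in
$(0,1)$ and has length at least $\rho_n$. So $U_n$ misses $Z$ with
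probability at most $(1-\rho_n)^{N_n}\le e^{-n}$. On the other hand,
$U_n$ contains a given point with probability at most $2N_nr_n\to0$.
Therefore
\begin{equation}\label{miss}
\mathbb P(Z\cap U_n=Y)\to0\quad\text{for every clopen }Y\subset Z,
\text{ empty or not} \, .
\end{equation}

Identify $E^A\otimes E^A$ with $E^{A\cup A'}$, where $A'=\ga A$, as in
the proof of Theorem~\ref{exact}. In the decomposition \eqref{direct},
$S_U$ permutes the basis of each fibre. Namely, it multiplies a
configuration by $\ga$ on the part of $Z\cap U$ marked in $A$, and by
$\ga^{-1}$ on the part marked in $A'$. Thus
$\langle S_Ue_\om,e_{\om'}\rangle=0$ unless $Z\cap U$ is exactly the
set where $\om$ and $\om'$ differ. By \eqref{miss}, the averages
$\Ex S_{U_n}$ tend weakly to $0$ on each fibre with $Z\ne\emptyset$.
By dominated convergence, on $E^A_1\otimes E^A_1$ they tend weakly to
the projection onto $\vac_1\otimes\vac_1$.

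Let $Q_t$ be the projection of $E^A_t\otimes T_t$ onto
$\vac_t\otimes T_t$. Together with Lemma~\ref{small} we get, for the
system $E^A\otimes T$,
\[
\Ex S_{U_n}\to Q_1\otimes Q_1\quad\text{weakly} \, .
\]
The same holds for $E^B\otimes T'$ and its projections $Q'_t$. A
nonzero tensor product of projections determines the factors, so
$\theta_1Q_1=Q'_1\theta_1$. Since $Q_{s+t}=Q_s\otimes Q_t$, the same
reason gives $\theta_tQ_t=Q'_t\theta_t$ for all $t$. Hence $\theta$
restricts to an isomorphism of $T$ onto $T'$. We may now assume that
$T'=T$ and that $\theta$ is the identity on $\vac\otimes T$.

\emph{Step 2: thin scales.} By Step 1, $\theta_1$ intertwines the
projections onto the events $\{Z\cap I=\emptyset\}$. So it is
decomposable, with fibres
\[
\theta_Z:\ell_2(\Om^A_Z)\otimes T_1\to\ell_2(\Om^B_Z)\otimes T_1 \, .
\]
Let $U$ be a finite union of rational intervals. On the subspace
$\{Z\subset U\}$ the operator $\theta_1$ acts as the identity on the
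factor $T_{(0,1)\setminus U}$. Consequently, for almost every $Z$,
every matrix entry $y\in\B(T_1)$ of $\theta_Z$ belongs to
$\B(T_U)\otimes\One$ for all such $U\supset Z$. That is,
\[
S_U(y\otimes\One)S_U=\One\otimes y \, .
\]
For large $n$ the set $Z$ consists of at most $nK_n$ blocks of level
$n+1$. By \eqref{thick} it is covered by an $nK_n$-small rational set
$U$. Letting $n\to\infty$ and using Lemma~\ref{small}, we get
$y\otimes\One=\One\otimes y$, so $y$ is a scalar.

Thus $\theta_1=\theta'_1\otimes\One$. Restricting to
$\{Z\subset(0,t)\}$ gives $\theta_t=\theta'_t\otimes\One$ for $t<1$,
and multiplicativity gives it for all $t$. Now $\theta'$ is an
isomorphism of $E^A$ onto $E^B$, and Theorem~\ref{exact}(b) applies.
\end{proof}

\section{Every countable semigroup occurs}

It remains to remove the refinement hypothesis. The following fact is
standard (see \cite{Gr}, \cite{We}).

\begin{lemma}\label{embed}
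Every countable conical monoid $M$ with involution embeds into a
countable conical refinement monoid with involution.
\end{lemma}

\begin{proof}
First ignore the involution, and consider one equality
$a_1+a_2=b_1+b_2$. It has an obvious refinement if some term is $0$,
so assume that none is. Let $L$ be the monoid of $2\times2$ matrices
with nonnegative integer entries, and
\[
L_0=\{m\in L:m_{11}+m_{22}=m_{12}+m_{21}\} \, .
\]
Pairing diagonal matrix units with off-diagonal ones, we write each
$m\in L_0$ as a sum of rows and columns of ones. Two such pairings
differ by exchanges of the two rows for the two columns. So there is a
homomorphism $\varphi:L_0\to M$ sending the $i$-th row to $a_i$ and
the $j$-th column to $b_j$.

Factor $M\times L$ by the congruence generated by the moves
\[
(a+\varphi(l),m)\sim(a,m+l) \, ,\qquad a\in M,\ m\in L,\ l\in L_0 \, .
\]
These moves preserve the condition $m\in L_0$, and under it they
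preserve $a+\varphi(m)$. Hence $M$ embeds into the quotient. The class
of $(0,0)$ is a single point, so the quotient is conical. The four
matrix units refine the given equality.

Repeating this countably many times, so that every equality that
appears is eventually treated, we embed $M$ into a countable conical
refinement monoid $M'$. Finally, $a\mapsto(a,a^*)$ embeds $M$ into
$M'\times M'$, with the exchange of coordinates as involution.
\end{proof}

\begin{theorem}\label{main}
A countable commutative monoid $M$ with involution embeds into
$\Sigma$ if and only if it is conical. In that case:

(a) given a countable subset $\T\subset\Sigma$, there is an embedding
$a\mapsto E_a$, with $E_a$ of type II$_0$ for $a\ne0$, such that the
map $(a,T)\mapsto E_a\otimes T$ is injective on $M\times\T$;

(b) given a homomorphism $d:M\to\{0,1,\dots,\infty\}$ with
$d(a^*)=d(a)$, there is an embedding that sends every $a\ne0$ to a
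system of type II$_{d(a)}$.

In particular, every countable commutative semigroup with involution
is isomorphic to a semigroup of product systems of type II$_0$, under
tensor product and time reversal.
\end{theorem}

\begin{proof}
Necessity follows by counting dimensions of fibres. Sufficiency and
(a) follow from Lemma~\ref{embed} and Theorems \ref{exact} and
\ref{cancel}. For (b) let $\T$ consist of the Fock systems $T^{(n)}$
of index $n=0,1,\dots,\infty$. They satisfy
$T^{(m)}\otimes T^{(n)}\cong T^{(m+n)}$ and are isomorphic to their
opposites. So $a\mapsto E_a\otimes T^{(d(a))}$ is an embedding. The
units of this system generate $\vac\otimes T^{(d(a))}$ by
\cite{Ar89a}, which gives the type. For the last statement, adjoin a
new neutral element to the semigroup; the resulting monoid is conical.
\end{proof}

\begin{corollary}
(a) For every countable abelian group $G$ there is a system of type
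II$_0$ whose nontrivial tensor factors, up to isomorphism, form a
group isomorphic to $G$. In particular, there is a system $E$ with
$E\cong E^{\otimes3}$ and $E\not\cong E^{\otimes2}$.

(b) In type III and in each type II$_n$, $0\le n\le\infty$, there are
non-isomorphic systems $E,F$, each a tensor factor of the other, such
that $E\otimes E\cong F\otimes F$ and $F\cong E^\op$. There are also
systems $E,F,G$ of that type with $E\otimes G\cong F\otimes G$ and
$E\not\cong F$.

(c) There is a system of type II$_0$ that has exactly one $n$-th
tensor root for every $n$, and no nontrivial indecomposable tensor
factor.

(d) The first-order theory of $(\Sigma,\otimes)$ is undecidable.
\end{corollary}

\begin{proof}
(a) A group with a new neutral element adjoined is a conical
refinement monoid, so Theorem~\ref{exact} applies. For the cube take
the generator of $G=\mathbb Z/2\mathbb Z$.

(b) Let $T$ be the Fock system of index $n$, or $T_0\otimes T_0^\op$
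with $T_0$ of type III \cite{Po}; the latter has no units by
\cite{Ar89a}. Apply Theorem~\ref{main}(a) with $\T=\{T\}$ to the
semigroup $\mathbb Z/4\mathbb Z$ with $a^*=-a$. Take $E=E_a\otimes T$
and $F=E_{-a}\otimes T$, where $a$ is a generator. For the second
statement use the semigroup $\{a,b\}$ with $a+a=a$ and $a+b=b+b=b$,
and take $E=E_a\otimes T$, $F=G=E_b\otimes T$.

(c) Apply Theorem~\ref{exact} to the nonnegative rational numbers.

(d) A finite distributive lattice is a conical refinement monoid under
join. By Theorem~\ref{exact} it is the set of all divisors of some
element of $\Sigma$, ordered by divisibility. So all these lattices
are defined in $\Sigma$ by the same formulas with one parameter, and
their theory is hereditarily undecidable \cite{Ni}.
\end{proof}

\end{document}
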